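\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\def\proofsec#1{\par\vskip5pt\noindent{\bf#1}\\}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\hs}{\mathcal{T}_2(\mathcal{H})}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\DM}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Informationally complete covariant observables]{Existence of informationally complete covariant observables generated by pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbit of an admissible vector under a square integrable irreducible projective representation defines a covariant observable. The maximal spanning conjecture asserts that, for a suitable vector, the rank one operators of the orbit span a dense subspace of the Hilbert-Schmidt class, so that the observable is informationally complete. We prove this for every second countable locally compact group, provided that the dimension of the representation is infinite or exceeds an absolute constant. A generic admissible vector then has the property. In finite dimension we show more generally that the tensor product of two irreducible unitary representations of any group is generated by a product vector as soon as one factor is large. This follows from a theorem on the rank of slices of four-leg tensors, and uses no structure theory of groups.
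\end{abstract}

\maketitle

\section{Introduction}
Much of quantum tomography is done with observables built from one state and a symmetry group. For phase space translations, Kiukas, Lahti, Schultz and Werner \cite{KLSW} determined exactly which states give an informationally complete observable, and many pure states do. For a general symmetry group it has not been known whether there is even one such pure state. We show that there is, except possibly when the dimension of the Hilbert space lies below an absolute constant.

Let $\pi$ be a square integrable irreducible projective unitary representation of a locally compact group $G$ on $\hil$. Write $\alpha_g(A)=\pi(g)A\pi(g)^*$ and $P_v=\kb vv$. A suitably normalized admissible vector $v$ defines a covariant observable, whose outcome density in the state $\rho$ is
\begin{equation*}
f_\rho(g)=\tr[\rho\,\alpha_g(P_v)].
\end{equation*}
One may ask for three degrees of recoverability:
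\begin{itemize}
\item[(R1)] $\rho\mapsto f_\rho$ is injective on Hilbert-Schmidt operators,
\item[(R2)] it is injective on states (\emph{informational completeness}),
\item[(R3)] it is injective on pure states (\emph{phase retrieval}).
\end{itemize}
Each condition implies the next. Condition (R1) is called $2$-regularity in \cite{KLSW,Halv}, and the maximal span property or operator recovery in frame theory. On phase space, (R1) and (R2) are conditions on the zeros of the Weyl transform of $P_v$ \cite{KLSW}. For a nonabelian group this transform is operator valued. One then needs it to have full rank, although $P_v$ has rank one.

The \emph{maximal spanning conjecture} says that (R1) can always be achieved. It goes back to Li, Juste, Brennan, Cheng and Han \cite{LJBCH}, who settled finite abelian groups. Further finite groups were treated in \cite{CH,BFO}, and phase spaces over locally compact abelian groups in \cite{CLX}. Very recently F\"uhr \cite{Fuhr} proved (R1) for wavelet representations of groups $\R^n\rtimes H$; until then even (R3) was open for the affine group of the line. Condition (R3) is also known for simply connected nilpotent Lie groups \cite{FO}. These works all use the structure of the groups in question.

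Our main result (Prop.~\ref{main}) is that \emph{there is an absolute constant $d_0$ such that, for every $G$ and $\pi$ with $d_0\le\dim\hil\le\infty$, a generic admissible vector satisfies} (R1). In finite dimension this includes groups of order $(\dim\hil)^2$, for which the orbit has to be a basis of the matrix algebra. The constant produced by the proof is very large, and the finite dimensions below it remain open.

In finite dimension the problem is to show that a certain matrix, depending bilinearly on two vectors, is not always singular. Limit laws for random matrices cannot detect a kernel of dimension one. However, if the kernel is always present, then its derivative satisfies an exact cubic identity. We show that this identity contradicts random matrix estimates at a coarse spectral scale. In infinite dimension a Baire category argument in the group von Neumann algebra suffices.

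\section{Notations and preliminaries}
Inner products are linear in the second argument. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm of an operator or a tensor. The Hilbert-Schmidt class is $\hs$. For a matrix $A$, the transpose, the entrywise conjugate and the Moore-Penrose inverse are $A^t$, $\bar A$ and $A^+$.

Locally compact groups are second countable, with left Haar measure $dg$ and modular function $\Delta$. A vector $v$ is \emph{admissible} if $\langle y,\pi(\cdot)v\rangle\in L^2(G)$ for all $y$, and $\pi$ is \emph{square integrable} if some $v\ne0$ is admissible. We use the theorem of Duflo and Moore \cite{DM}, which applies to projective representations through the central extension by the circle. It says that the admissible vectors form the domain $\dom$ of a positive injective selfadjoint operator $\DM$, and
\begin{equation}\label{orth}
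\int\langle y,\pi(g)v\rangle\langle\pi(g)v',y'\rangle\,dg=\langle y,y'\rangle\langle\DM v',\DM v\rangle .
\end{equation}
In particular $\pi(h)^*\DM\pi(h)=\Delta(h)^{-1/2}\DM$, and $\DM$ is a scalar if $G$ is unimodular. We give $\dom$ the graph norm, in which it is a Hilbert space.

A \emph{flattening} of a tensor is the matrix obtained by declaring some of its indices, or legs, to be inputs and the others outputs. Its norm is at most the Hilbert-Schmidt norm of the tensor, and is unchanged if all inputs and outputs are exchanged. Suppose two tensors are contracted along legs which are outputs of the first and inputs of the second. Then the norm of the resulting flattening is at most the product of the two norms.

We need one probabilistic inequality. Let $d\ge3$ and $q=2\lceil\log d\rceil$, and put $|Z|_q=(\E|Z|^q)^{1/q}$. Let $F$ be a smooth function of a real standard Gaussian vector $\xi$, with derivatives of polynomial growth and values in matrices of size at most $d^{10}$. Its gradient is a tensor with one more leg. Let $\|\nabla F\|$ be the larger of the two norms obtained by making this leg an input or an output. Then
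\begin{equation}\label{poinc}
\big|\,\|F-\E F\|\,\big|_q\le C\sqrt q\,\big|\,\|\nabla F\|\,\big|_q .
\end{equation}
Here and below $C$ denotes absolute constants. Indeed, Pisier's inequality \cite{Pisier} gives $\E\|F-\E F\|^q\le2^q\E\|\sum_j\xi_j'\partial_jF(\xi)\|^q$, where $\xi'$ is an independent copy of $\xi$. One then applies the noncommutative Khintchine inequality \cite{LP} in $\xi'$.

\section{Regular pure states and balanced tensors}
We first state the three main results and reduce their finite dimensional content to the last of them.

\begin{definition}
An operator $T\in\hs$ is {\bf $2$-regular} if the span of $\{\alpha_g(T)\mid g\in G\}$ is dense in $\hs$.
\end{definition}

\begin{definition}
A tensor $\Gamma=(\Gamma_{iukl})\in\C^m\otimes\C^d\otimes\C^a\otimes\C^b$ is {\bf balanced} if
\begin{gather*}
\sum_{k,l}\Gamma_{iukl}\bar\Gamma_{i'u'kl}=\delta_{ii'}\delta_{uu'},\qquad
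\sum_{u,l}\Gamma_{iukl}\bar\Gamma_{i'uk'l}=\frac da\,\delta_{ii'}\delta_{kk'},\\
\sum_{u,k}\Gamma_{iukl}\bar\Gamma_{i'ukl'}=\frac db\,\delta_{ii'}\delta_{ll'} .
\end{gather*}
Its {\bf slices} are the $d\times m$ matrices $\Gamma(v,w)_{ui}=\sum_{k,l}\Gamma_{iukl}v_kw_l$.
\end{definition}

The definition says that three flattenings are multiples of isometries. Hence
\begin{equation}\label{dims}
md\le ab,\quad ma\le db,\quad mb\le da,\quad\text{and so}\quad m\le\min(d,a,b).
\end{equation}
The following statements hold with one absolute constant $d_0$.

\begin{proposition}\label{main}
Let $\pi$ be an irreducible projective unitary representation of a group $G$ on $\hil$.
\begin{itemize}
\item[(1)] If $d_0\le\dim\hil<\infty$, then $P_v$ is $2$-regular for all $v$ outside a proper real algebraic subset of $\hil$.
\item[(2)] If $\dim\hil=\infty$, $G$ is locally compact and $\pi$ is square integrable, then $P_v$ is $2$-regular for all $v$ in a dense $G_\delta$ subset of $\dom$.
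\end{itemize}
\end{proposition}

\begin{proposition}\label{product}
Let $V,W$ be finite dimensional irreducible projective unitary representations of a group, with arbitrary multipliers. If one of them has dimension at least $d_0$, then $v\otimes w$ is cyclic in $V\otimes W$ for all $(v,w)$ in a nonempty Zariski open set.
\end{proposition}

\begin{proposition}\label{tensor}
A balanced tensor with $\max(d,a,b)\ge d_0$ has an injective slice.
\end{proposition}

\begin{proof}[Proof of Props.~\ref{product} and \ref{main}(1), given Prop.~\ref{tensor}]
Let $U$ be an irreducible constituent of $V\otimes W$, and let $d,a,b$ be the dimensions of $U,V,W$. By Schur's lemma, the intertwiners $V\otimes W\to U$ have a basis $\varphi_1,\dots,\varphi_m$ with $\varphi_i\varphi_{i'}^*=\delta_{ii'}\one$. Again by Schur's lemma, both partial traces of $\varphi_{i'}^*\varphi_i$ are scalars. Thus the matrix entries $\Gamma_{iukl}$ of the $\varphi_i$ in orthonormal bases form a balanced tensor.

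The slice $\Gamma(v,w)$ is injective iff no nonzero intertwiner into $U$ annihilates $v\otimes w$. This condition is Zariski open, and by Prop.~\ref{tensor} it holds somewhere. The vector $v\otimes w$ is cyclic iff it holds for each of the finitely many $U$. This proves Prop.~\ref{product}.

Now take $W=\overline V$. A nonzero polynomial in $(v,w)$ cannot vanish at all points $(v,\bar v)$, so Prop.~\ref{main}(1) follows.
\end{proof}

Prop.~\ref{tensor} is easy unless all four dimensions are comparable. The proof of this uses the geometric rank of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}, and the tangent space argument of Cohen and Moshkovitz \cite{CM}.

\begin{proposition}\label{comparable}
If a balanced tensor has no injective slice, then $m>\frac13\max(d,a,b)$.
\end{proposition}

\begin{proof}
The variety of all $([\varphi],v,w)\in\mathbb P^{m-1}\times\C^a\times\C^b$ with $\Gamma(v,w)\varphi=0$ has dimension at least $a+b$. So its fibre over some $[\varphi]$ has codimension $c\le m-1$ in $\C^a\times\C^b$. Let $t$ be the trilinear form obtained by contracting $\Gamma$ with $\varphi$. The number $c$ is the geometric rank of $t$, which does not depend on the order of the three arguments \cite{KMZ}. We order them so that the dimensions are $d_1\le d_2\le d_3$.

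Stratify the set $\{(x,y)\mid t(x,y,\cdot)=0\}$ by the rank of $t(x,\cdot,\cdot)$. It follows that, for some $r\le c$, the set of $x\in\C^{d_1}$ for which this rank equals $r$ has a component of codimension $c-r$. Let $K_1$ be its tangent space at a smooth point $x$, and let $K_2,K_3$ be the left and right kernels of $t(x,\cdot,\cdot)$. Since the rank is constant on the component, $t$ vanishes on $K_1\times K_2\times K_3$. The three one-leg marginals of $t$ are multiples of the identity, because $\Gamma$ is balanced. Splitting $\|t\|_2^2$ according to the $K_i$ and their complements therefore gives
\[
1\le\frac{c-r}{d_1}+\frac r{d_2}+\frac r{d_3}.
\]
The right side is affine in $r\in[0,c]$ and is less than $1$ at $r=0$. Hence $m(1/d_2+1/d_3)>1$, and in particular $m>d_2/2$. Now $md_3\le d_1d_2$ gives $d_3<2d_1\le2d_2$, and so $m>d_3/3$.
\end{proof}

\section{Gaussian slices}
In this section and the next, $\Gamma$ is balanced, $m,d,a,b$ lie within a factor $3$ of each other, and $d$ is large. All estimates are uniform in $\Gamma$. We put
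\[
\gamma=1-\frac md,\qquad\tau=\frac1d\tr,\qquad\omega=\exp\big((\log d)^{1/3}\big).
\]
The letter $L$ denotes a fixed power of $\log d$, which may change between formulas. Thus $L=o(\omega^c)$ and $\omega=o(d^c)$ for every $c>0$. By Markov's inequality, a bounded number of estimates in $|\cdot|_q$ hold simultaneously, up to a factor $2$, with probability close to one.

We choose first $w$ and then $v$ at random. Given $w$, write
\begin{gather*}
X(\eta)=d^{-1/2}\,\Gamma(\eta,w)=\sum_k\eta_kX_k,\\
\Phi(Y)=\sum_kX_kYX_k^*,\qquad\Phi^*(Y)=\sum_kX_k^*YX_k .
\end{gather*}
Joining the three-leg tensor $(X_k)_{ui}$ to its conjugate along one leg gives the three tensors
\begin{equation}\label{three}
\sum_k(X_k)_{ui}(\bar X_k)_{u'i'},\qquad(X_{k'}^*X_k)_{i'i},\qquad(X_kX_{k'}^*)_{uu'} .
\end{equation}
For a standard complex Gaussian $w$ their expectations are, respectively,
\begin{equation}\label{means}
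d^{-1}\delta_{uu'}\delta_{ii'},\qquad a^{-1}\delta_{ii'}\delta_{kk'},\qquad b^{-1}\Pi_{uk,u'k'},
\end{equation}
where $\Pi$ is a projection of rank $mb$ on $\C^d\otimes\C^a$. By \eqref{dims} we have $b\ge(1-\gamma)a$, so
\begin{equation}\label{defect}
\|\one-\Pi\|_2^2=da-mb\le2\gamma da .
\end{equation}

When two three-leg tensors are joined along one leg, we call a flattening \emph{mixed} if each of them has one input and one output among its free legs. Up to exchanging inputs and outputs there are two mixed flattenings. We write $\|\cdot\|_\sharp$ for the larger of their norms.

\begin{proposition}\label{choosew}
There is a vector $w$ with the following properties.
\begin{itemize}
\item[(5.1)] Each tensor in \eqref{three} is within $Ld^{-1/2}$ of its counterpart in \eqref{means}, in the norm $\|\cdot\|_\sharp$.
\item[(5.2)] $\|\Phi^*(\one)-\one\|\le Ld^{-1/2}$ and $\|\Phi(\one)-(1-\gamma)\one\|\le L(d^{-1/2}+\sqrt\gamma)$.
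\item[(5.3)] Each flattening of $(X_k)_{ui}$ with one leg against two has norm at most $L$.
\end{itemize}
\end{proposition}

\begin{proof}
The flattenings of $\Gamma$ have norm at most $\sqrt3$ for two legs against two, and at most $\sqrt d$ for one against three. Hence \eqref{poinc} gives (5.3).

The other quantities have the form $\sum_{l,l'}w_l\bar w_{l'}K_{ll'}$ with matrices $K_{ll'}$. Applying \eqref{poinc} twice, as in \cite{BLNH}, bounds the deviation from the mean by $L$ times the largest norm of $K$, over all ways of making $l$ and $l'$ inputs or outputs.

For (5.1), the tensor $dK$ consists of $\Gamma$ and $\bar\Gamma$ joined along one leg. Each has a free input and a free output. The joining leg can be oriented so that at least one of them has two inputs and two outputs. So the norm of $K$ is at most $Cd^{-1/2}$.

For $\Phi(\one)$ we have $K=a^{-1}\Pi'$, where $\Pi'$ is a projection on $\C^d\otimes\C^b$ with $\|\one-\Pi'\|_2^2\le2\gamma db$, as in \eqref{defect}. The identity contributes at most $\sqrt b/a$, and $\one-\Pi'$ contributes at most $C\sqrt\gamma$. Finally, $\Phi^*(\one)=b^{-1}\|w\|^2\one$.
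\end{proof}

We fix such a $w$. For the first tensor in \eqref{three}, the two mixed flattenings give
\begin{gather}
\|\Phi(Y)-\tau(Y)\one\|_2\le Ld^{-1/2}\|Y\|_2,\quad\text{and likewise for }\Phi^*,\label{expand}\\
\Big|\sum_k\tr(X_k^*YX_k^tZ)\Big|\le Ld^{-1/2}\|Y\|_2\|Z\|_2 .\label{cross}
\end{gather}
In particular, for unit vectors $\varphi,u,\eta$,
\begin{equation}\label{pure}
\|\Phi(P_\varphi)\|_2+\|\Phi^*(P_u)\|_2\le Ld^{-1/2},\qquad|u^tX(\eta)\varphi|\le Ld^{-1/4}.
\end{equation}
The second bound holds because $|u^tX(\eta)\varphi|^2\le\|\Phi(P_\varphi)\|$.

For $X=X(v)$ and $s>0$ we put
\[
E_s=s^2(s^2+X^*X)^{-1},\qquad F_s=s^2(s^2+XX^*)^{-1}.
\]
These operators select the singular values below about $s$, and $\tau(F_s)=\tau(E_s)+\gamma$. Let $E_s^0,F_s^0$ be the same operators for a $d\times m$ matrix $X^0$ with independent complex Gaussian entries of variance $1/d$, and put $\mu=\mu(s)=\E\,\tau(E_s^0)$. Gaussian integration by parts gives $s^2\,\E\,\tau(\one-E^0_s)=\E[\tau(E^0_s)\tau(F^0_s)]$, that is,
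\[
s^2(1-\gamma-\mu)=\mu(\mu+\gamma)+\operatorname{Var}\tau(E_s^0).
\]
The variance is at most $C/(ds)^2$ by the Gaussian Poincar\'e inequality. So, if $s$ is a fixed negative power of $\omega$,
\begin{equation}\label{mu}
\mu\le s,\qquad\gamma\mu\le s^2,\qquad\text{and}\quad\mu\ge s/2\ \text{ if }\gamma\le s .
\end{equation}

The next estimates are in operator norm. They can therefore be tested on vectors that depend on $v$ in an arbitrary way.

\begin{proposition}\label{choosev}
There is a vector $v$ such that $X=X(v)$ has the largest rank among the $X(\eta)$, and the following hold for $s=\omega^{-\nu}$, $\nu=1,\dots,20000$.
\begin{itemize}
\item[(6.1)] $|\tau(E_s)-\mu|\le d^{-1/6}$.
\item[(6.2)] $\|\Phi^*(F_s)-(\mu+\gamma)\one\|\le d^{-1/6}$.
\item[(6.3)] $\|\Phi(E_s)-\mu\one\|\le d^{-1/6}+L\sqrt\gamma/s$.
\item[(6.4)] The tensors $X_{k'}^*\big(F_s-(\mu+\gamma)\one\big)X_k$ and $X_k\big(E_s-\frac\mu{1-\gamma}\one\big)X_{k'}^*$ have $\sharp$-norm at most $d^{-1/6}$.
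\end{itemize}
\end{proposition}

\begin{proof}
Take $v_k=(\xi_{2k-1}+i\xi_{2k})/\sqrt2$ with $\xi$ standard Gaussian. The rank is maximal almost surely. On $\C^m\oplus\C^d$ define
\begin{gather*}
H=\begin{pmatrix}0&X^*\\X&0\end{pmatrix}=\sum_j\xi_jH_j,\\
S(Y)=\sum_jH_jYH_j,\qquad J(Y)_{rjj'c}=(H_jYH_{j'})_{rc}.
\end{gather*}
We estimate $J(e^{itH})$ and $S(e^{itH})$ for $|t|\le T:=\omega^{20001}$, and then integrate over $t$.

\proofsec{Chains of two and three tensors}
By (5.3), the flattenings of $(H_j)_{rc}$ with one leg against two have norm at most $L$. We also have the following bound.
\begin{itemize}
\item[($*$)] Apply a matrix $Y$ to one leg of $(H_j)_{rc}$. Make that leg and one other the inputs, and the third the output. The resulting norm is at most $Ld^{-1/4}\|Y\|_2$.
\end{itemize}
Indeed, after a singular value decomposition of $Y$ this flattening is a row of blocks. By \eqref{pure}, each block has norm at most $Ld^{-1/4}$ times the corresponding singular value. It follows that
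\begin{equation}\label{Jbound}
\|J(Y)\|_\sharp\le L\min\big(\|Y\|,\,d^{-1/4}\|Y\|_2\big).
\end{equation}

Introduce the seminorm
\[
\tn Y=\inf\big\{\|J'\|_\sharp+d^{-1/4}\|J''\|_2\ \big|\ J(Y)=J'+J''\big\}.
\]
Call a matrix \emph{block scalar} if it is a linear combination of the projections onto $\C^d$ and $\C^m$. For these two projections, $J$ is the second and the third tensor of \eqref{three}, up to isometries on the legs $j,j'$. The corresponding tensors in \eqref{means} have Hilbert-Schmidt norm at most $1$. So (5.1) gives $\tn\Omega\le Ld^{-1/4}$ for every block scalar contraction $\Omega$.

Now consider the five-leg tensor $(H_jY_1H_pY_2H_{j'})_{rc}$, flattened so that $r,j$ are on opposite sides and $j',c$ are on opposite sides. We claim that its norm is at most
\begin{equation}\label{chain}
L\min\big(\tn{Y_1}\,\|Y_2\|,\ \|Y_1\|\,\tn{Y_2}\big).
\end{equation}
By symmetry it suffices to prove the first bound, and we may assume that $p$ is an output. The tensor is $\sum_{c'}J(Y_1)_{rjpc'}(Y_2H_{j'})_{c'c}$. Make $c'$ an input of $J(Y_1)$, which is then in a mixed flattening, and write $J(Y_1)=J'+J''$. The part $J'$ contributes at most $L\|J'\|_\sharp\|Y_2\|$.

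For the other part take a singular value decomposition $J''=\sum_n\sigma_n\kb{\theta_n}{\zeta_n}$. Each $\zeta_n$ is a matrix of Hilbert-Schmidt norm one, with $c'$ as one index. By ($*$), its contraction with $(Y_2H_{j'})_{c'c}$ has norm at most $Ld^{-1/4}\|Y_2\|$. Since the $\theta_n$ are orthonormal, $J''$ contributes at most $Ld^{-1/4}\|J''\|_2\|Y_2\|$. This proves \eqref{chain}.

\proofsec{The mean of $e^{itH}$}
We use Gaussian interpolation, as in \cite{BBH}. Build $H^0$ and $S^0$ from an independent $X^0$ in the same way. By unitary invariance, $\Omega_t=\E e^{itH^0}$ is a block scalar contraction. By \eqref{expand}, $\|(S-S^0)(Y)\|_2\le Ld^{-1/2}\|Y\|_2$. For $H^\theta=\sqrt\theta H+\sqrt{1-\theta}H^0$ and $t\ge0$, integration by parts gives
\[
\frac d{d\theta}\E e^{itH^\theta}=-\int\E\big[e^{it_1H^\theta}(S-S^0)(e^{it_2H^\theta})e^{it_3H^\theta}\big]\,dt_1dt_2,
\]
where $t_i\ge0$ and $t_1+t_2+t_3=t$. A unitary matrix has Hilbert-Schmidt norm $\sqrt{m+d}$, so for all real $t$
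\begin{equation}\label{mean}
\|\E e^{itH}-\Omega_t\|_2\le Lt^2 .
\end{equation}

\proofsec{The tensor $J(e^{itH})$}
Let $f(t)=\sup_{|t'|\le t}\big|\,\tn{e^{it'H}}\,\big|_q$. This is at most $L$ by \eqref{Jbound}. In the formula
\[
\partial_pe^{itH}=i\int_0^te^{it'H}H_p\,e^{i(t-t')H}\,dt',
\]
one of the two times is at most $|t|/2$ in modulus. We use \eqref{chain} with the seminorm on that factor. Together with \eqref{poinc}, \eqref{Jbound} and \eqref{mean}, this gives
\[
\big|\,\|J(e^{itH}-\Omega_t)\|_\sharp\big|_q\le Lt^2d^{-1/4}+L|t|\,f(|t|/2).
\]
Hence $f(t)\le LT^2d^{-1/4}+Lt\,f(t/2)$ for $0\le t\le T$, with one fixed $L$. Iterating, we obtain
\[
f(T)\le LT^2d^{-1/4}\sum_{n\ge0}(LT)^n2^{-n(n-1)/2}\le d^{-1/4}\exp\big(C\log^2(LT)\big).
\]
Since $\log^2(LT)=O((\log d)^{2/3})$, we conclude that
\begin{equation}\label{junction}
\big|\,\|J(e^{itH}-\Omega_t)\|_\sharp\big|_q\le d^{-1/5}\qquad(|t|\le T).
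\end{equation}

\proofsec{The matrix $S(e^{itH})$}
This matrix is block diagonal. Its gradient is an integral, over an interval of length $|t|$, of tensors
\[
\sum_j(H_jY_1H_pY_2H_j)_{rc}=\sum_{j,c'}J(Y_1)_{rjpc'}(Y_2H_j)_{c'c},
\]
with $Y_1=e^{it'H}$ and $Y_2=e^{i(t-t')H}$. Here $c$ is an input and $r$ an output. Suppose $p$ is an output; the other case is symmetric, with $J(Y_2)$ in place of $J(Y_1)$. The second factor maps $c$ to $(j,c')$ and has norm at most $L$. The first maps $(j,c')$ to $(r,p)$. This is a mixed flattening, so by \eqref{junction} we may replace $Y_1$ by $\Omega_{t'}$. By (5.1) we may then replace $J(\Omega_{t'})$ by the tensors in \eqref{means}.

If $r$ lies in the block $\C^m$, only $a^{-1}\delta_{ii'}\delta_{kk'}$ occurs, and in the present flattening its norm is $1/a$. If $r$ lies in the block $\C^d$, only $b^{-1}\Pi$ occurs. Its norm is at most $b^{-1}(1+\|\one-\Pi\|_2)\le C(d^{-1}+\sqrt\gamma)$, by \eqref{defect}. Thus, by \eqref{poinc}, the two blocks of $S(e^{itH})$ deviate from their means by at most
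\[
L|t|d^{-1/5}\qquad\text{and}\qquad L|t|(d^{-1/5}+\sqrt\gamma),
\]
respectively, measured by $|\cdot|_q$ of the operator norm. Moreover \eqref{expand} implies $\|S(Y)\|\le Ld^{-1/2}\|Y\|_2$. So by \eqref{mean} the mean is within $Lt^2d^{-1/2}$ of $S(\Omega_t)$.

\proofsec{Integration over $t$}
The normalized trace of the upper block of $e^{itH}$ has gradient $(\tau(H_pY))_p$ for some $Y$ with $\|Y\|\le|t|$. By (5.3) this vector has length at most $L|t|d^{-1/2}$. By \eqref{poinc} and \eqref{mean}, this trace differs from that of the upper block of $\Omega_t$ by at most $LT^2d^{-1/2}$ in $|\cdot|_q$. Finally,
\begin{align*}
E_s\oplus F_s&=\frac s2\int e^{-s|t|}e^{itH}\,dt,\\
\frac\mu{1-\gamma}\one\oplus(\mu+\gamma)\one&=\frac s2\int e^{-s|t|}\,\Omega_t\,dt .
\end{align*}
The range $|t|>T$ has weight at most $e^{-\omega}$, which is smaller than any power of $1/d$. Integrating the above estimates, and using (5.2) for (6.2) and (6.3), proves the proposition.
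\end{proof}

\section{Slices of full rank}
\begin{proof}[Proof of Prop.~\ref{tensor}]
Suppose that no slice is injective. By Prop.~\ref{comparable} and \eqref{dims}, we are in the setting of the previous section. Choose $w$, $v$ and $X=X(v)$ as there. For matrices and tensors write $\|\cdot\|_\tau=d^{-1/2}\|\cdot\|_2$.

\proofsec{The cubic identity}
Since $X$ has rank less than $m\le d$, there are vectors $\varphi,u$ of length $\sqrt d$ with $X\varphi=0$ and $X^tu=0$. For small $\varepsilon$, the matrix $X+\varepsilon X(\eta)$ has the same rank as $X$. So the Schur complement of its invertible block vanishes. Expanding in $\varepsilon$ gives the classical identities for spaces of matrices of bounded rank (cf.\ \cite{Atk}):
\begin{equation}\label{atk}
u^tX(\eta)\big(X^+X(\eta)\big)^n\varphi=0\qquad(n\ge0).
\end{equation}
They hold for all vectors $\varphi,u$ in the two kernels. Define linear maps on $\C^a$ by
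\[
A\eta=X(\eta)\varphi,\quad B\eta=X(\eta)^tu,\quad\Psi=X^+A,\quad\Psi'=(X^t)^+B .
\]
The cases $n=0$ and $n=2$ of \eqref{atk} give
\begin{equation}\label{cubic}
A=X\Psi,\qquad B=X^t\Psi',\qquad(\Psi'\eta)^tX(\eta)\Psi\eta=0\quad\text{for all }\eta .
\end{equation}
We have $AA^*=\Phi(P_\varphi)$ and $\overline{BB^*}=\Phi^*(P_{\bar u})$. Hence
\begin{equation}\label{test}
\tau(F_sAA^*)=\tfrac1d\langle\varphi,\Phi^*(F_s)\varphi\rangle,\qquad
\tau(\bar E_sBB^*)=\tfrac1d\langle\bar u,\Phi(E_s)\bar u\rangle .
\end{equation}
Also $\|AA^*\|_\tau,\|BB^*\|_\tau\le L$ by \eqref{pure}. So for every projection $Q$,
\begin{equation}\label{spread}
\|AQ\|_\tau^2+\|BQ\|_\tau^2\le L\sqrt{\tau(Q)} .
\end{equation}

\proofsec{The slices are nearly square}
Suppose $\gamma\ge\gamma_0:=\omega^{-10000}$, and take $s=\gamma_0^2$. Let $P$ be the projection onto the range of $X$, so that $PA=A$. By (6.1) and \eqref{mu}, $\|PF_s\|_\tau^2\le\tau(E_s)\le2\gamma_0^3$. Then (6.2) and \eqref{test} give
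\[
\gamma_0-d^{-1/6}\le\tau(PF_sAA^*)\le L\gamma_0^{3/2},
\]
which is false for large $d$. Hence $\gamma<\gamma_0$.

By (5.2) we now have $\|A\|_\tau^2,\|B\|_\tau^2\le2$. For $s=\omega^{-\nu}$ with $1\le\nu\le2000$, Prop.~\ref{choosev}, \eqref{mu} and \eqref{test} give
\begin{equation}\label{window}
\tfrac s3\le\tau(F_sAA^*),\ \tau(\bar E_sBB^*)\le2s,\qquad\tau(E_s),\ \tau(F_s)\le2s .
\end{equation}

\proofsec{Singular values of $\Psi$ and $\Psi'$}
For integers $5\le\nu<2000$ we claim:
\begin{itemize}
\item[(a)] Some projection $Q$ with $\tau(\one-Q)\le\omega^{-\nu}$ has $\|\Psi Q\|,\|\Psi'Q\|\le\omega^{2\nu}$.
\item[(b)] Every projection $Q$ with $\tau(\one-Q)\le\omega^{-\nu}$ has $\|\Psi Q\|_\tau\ge\omega^{\nu/4-1}$ and $\|\Psi Q\|\ge\omega^{\nu/2-3}$. The same holds for $\Psi'$.
\end{itemize}
We argue for $\Psi$. For $\Psi'$, replace $X,A,F_s$ by $X^t,B,\bar E_s$. Let $\chi_s$ be the spectral projection of $XX^*$ for $[0,s^2]$. Then $\chi_s\le2F_s$, so $\tau(\chi_s)\le4s$.

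For (a) take $s=\omega^{-\nu-1}$. Intersect $\ker(\chi_sA)$ with the spectral subspace of $A^*A$ for $[0,1/s]$. The intersection has codimension at most $6sd$, and on it $\Psi$ has norm at most $s^{-3/2}\le\omega^{2\nu}$. Intersecting with the corresponding subspace for $\Psi'$ gives the range of $Q$.

For (b) take $s=\omega^{-\lfloor(\nu-1)/2\rfloor}$. By \eqref{spread} and \eqref{window}, $\tau(F_sAQA^*)\ge s/4$. Since $A=X\Psi$ and $X^*F_sX\le s^2$, we get $\|\Psi Q\|_\tau^2\ge1/(4s)$, which gives the first bound. Next, $F_s\le\chi_{\omega s}+2\omega^{-2}F_{\omega s}$. Therefore
\[
\frac s4-\frac{4s}\omega\le\|\chi_{\omega s}X\Psi Q\|_\tau^2\le4(\omega s)^3\|\Psi Q\|^2,
\]
which gives the second.

\proofsec{Three families of directions}
Let $D_1$ be the projection from (a) for $\nu=1800$. Put $\beta=\|\Psi D_1\|_\tau$, $\beta'=\|\Psi'D_1\|_\tau$ and $\beta_0=\min(\beta,\beta')$. These numbers lie in $[\omega^{449},2\omega^{3600}]$. Consider
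\[
\Lambda=(\Psi/\beta,\Psi'/\beta'):\C^a\to\C^m\oplus\C^d,
\]
and let $\sigma(\nu)$ be its $(\lfloor d\omega^{-\nu}\rfloor+1)$-th largest singular value. This is the minimum of $\|\Lambda Q\|$ over projections with $\tau(\one-Q)\le\omega^{-\nu}$. By (a) and (b),
\begin{equation}\label{sigma}
\omega^{\nu/2-3}\le\beta_0\,\sigma(\nu)\le2\omega^{2\nu}.
\end{equation}
Thus $\sigma(200)/\sigma(30)>\omega^{34}$, and we can fix $\nu$ with $30<\nu\le200$ such that
\begin{equation}\label{gap}
\sigma(\nu-1)\le\omega^{-1/5}\sigma(\nu),\qquad\sigma(\nu-1)\le\omega^{-1}.
\end{equation}
The second inequality is automatic from \eqref{sigma}.

Put $x=\omega^{-\nu}$ and $n=\lfloor dx\rfloor$. Using the $n$ largest singular values, choose $D_2:\C^n\to\C^a$ such that $\Lambda D_2$ is an isometry and $\|D_2\|\le1/\sigma(\nu)$. Choose a projection $D_3$ with $\tau(\one-D_3)\le\omega x$ and $\|\Lambda D_3\|=\sigma(\nu-1)$. Write $\Lambda D_i=(R_i,R_i')$. Then $R_2,R_2'$ are contractions, and
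\begin{equation}\label{norms}
\|R_1\|_\tau=\|R_1'\|_\tau=1,\qquad\|R_2\|_\tau^2+\|R_2'\|_\tau^2=n/d .
\end{equation}

By \eqref{cubic}, \eqref{spread} and \eqref{sigma},
\[
\|XR_2\|_\tau^2=\beta^{-2}\|AD_2\|_\tau^2\le L\omega^6x^{3/2},
\]
and the same bound holds for $X^tR_2'$. From now on $s=\omega^{-2}$. Since $\|(\one-E_s^{1/2})y\|\le\|Xy\|/s$ for all $y$, and $x<\omega^{-30}$, we obtain
\begin{equation}\label{local}
\|(\one-E_s^{1/2})R_2\|_\tau^2=o(x),\qquad\|(\one-\bar F_s^{1/2})R_2'\|_\tau^2=o(x).
\end{equation}

\proofsec{The contradiction}
For linear maps $R,R',D$ into $\C^m,\C^d,\C^a$, respectively, define the trilinear form
\[
[R,R',D](y,y',\eta)=(R'y')^tX(D\eta)Ry .
\]
Composing one of the maps on the right with a matrix $K$ multiplies the norm of this form by at most $\|K\|$. If the maps have norm at most $\omega^{4000}$, then up to errors $O(d^{-1/7})$,
\begin{align}
\|[R,R',\one]\|_\tau^2&=\|R\|_\tau^2\|R'\|_\tau^2,\label{N1}\\
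\|[R,\one,D]\|_\tau^2&\le3\|R\|_\tau^2\|D\|_\tau^2,\label{N2}\\
\|[R,\bar F_s^{1/2},D]\|_\tau^2&\le6s\|R\|_\tau^2\|D\|_\tau^2.\label{N3}
\end{align}
The last two bounds also hold for $[\one,R',D]$ and $[E_s^{1/2},R',D]$, with $R'$ in place of $R$. To see this, note for instance that
\[
\|[R,\bar F_s^{1/2},D]\|_\tau^2=\frac1d\sum_{k,k'}(DD^*)_{kk'}\tr(X_{k'}^*F_sX_kRR^*).
\]
This is $1/d$ times a mixed flattening evaluated on two matrices of Hilbert-Schmidt norm at most $\omega^C\sqrt d$. So (6.4) and (5.1) reduce it to \eqref{means}. The other cases are the same; for $[\one,R',D]$ and $[E_s^{1/2},R',D]$ one also uses $0\le\Pi\le\one$. All the maps chosen above satisfy the norm restriction, and $d^{-1/7}=o(x)$.

For a matrix $D$ on $\C^a$, define
\[
N_D(y_1,y_2,y_3)=[R_1,R_2',D](y_1,y_2,y_3)+[R_2,R_1',D](y_2,y_1,y_3).
\]
For $D=\one$, the Hilbert-Schmidt inner product of the two summands is the sum in \eqref{cross}, with $Y=\bar R_2'R_2^t$ and $Z=R_1'R_1^*$. After division by $d$ it is $o(x)$. So \eqref{N1} and \eqref{norms} give
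\[
\|N_\one\|_\tau^2=(1+o(1))\,x .
\]

Next we polarize the cubic identity in \eqref{cubic} at $D_1y_1,D_2y_2,D_3y_3$. Up to the order of arguments, $-N_{D_3}$ is then the sum of
\[
[R_2,R_3',D_1],\quad[R_3,R_2',D_1],\quad[R_1,R_3',D_2],\quad[R_3,R_1',D_2].
\]
By \eqref{N2}, the first two have squared norm at most $Cx\,\sigma(\nu-1)^2+o(x)$. The last two have squared norm at most $Cx\,\sigma(\nu-1)^2/\sigma(\nu)^2+o(x)$. Hence $\|N_{D_3}\|_\tau^2=o(x)$ by \eqref{gap}.

Finally consider $[R_2,R_1',\one-D_3]$, and split $R_2=E_s^{1/2}R_2+(\one-E_s^{1/2})R_2$. By \eqref{N3}, the first part has squared norm at most $6s\omega x+o(x)=o(x)$. By \eqref{N1} and \eqref{local}, the second also has squared norm $o(x)$. The form $[R_1,R_2',\one-D_3]$ is treated in the same way with $\bar F_s$. Hence $\|N_{\one-D_3}\|_\tau^2=o(x)$.

These three estimates contradict $N_\one=N_{D_3}+N_{\one-D_3}$ once $d$ exceeds an absolute constant.
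\end{proof}

\section{Representations of infinite dimension}
It remains to prove Prop.~\ref{main}(2). We perturb a vector by a small multiple of a distant translate of another one. For the standard form of a group von Neumann algebra and the Plancherel trace we refer to \cite{Tak}. The last step of the proof is an analogue of the multiplicity bound for ergodic actions of compact groups \cite{HLS}.

\begin{proof}[Proof of Prop.~\ref{main}(2)]
Let $\lambda$ be the left regular representation and $\alg=\lambda(G)''$. If $\|\DM v\|=1$, the map sending $A$ to the function $g\mapsto\alpha_{g^{-1}}(A)v$ is, by \eqref{orth}, an isometry from $\hs$ into $L^2(G,\hil)$. It intertwines $\alpha$ with left translations. So $\alpha$ extends to a normal representation of $\alg$, written $c\cdot A$, and the matrix coefficients of $\pi$ vanish at infinity.

Let $(e_i)$ be an orthonormal basis and $x$ a unit vector, and let $w_j\in\dom$ be such that the $\DM w_j$ are orthonormal. By \eqref{orth}, the functions $\langle e_i,\pi(\cdot)w_j\rangle$ are orthonormal. Apply Bessel's inequality to $f\,\langle\pi(\cdot)x,e_k\rangle$ and sum over $k$. This gives
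\begin{equation}\label{bessel}
\sum_j\big\|\lambda(f)\cdot\kb{w_j}x\big\|_2^2\le\|f\|_{L^2}^2,
\end{equation}
and the same holds for $\kb x{w_j}$. Here $f\in C_c(G)$. If $G$ is unimodular, $f$ may be any $L^2$ function for which $\lambda(f)$ is bounded, because the matrix entries are given by the same absolutely convergent integrals.

\proofsec{Reduction to points of continuity}
Let $\mathcal S(v)$ be the closure of $\alg\cdot P_v$, which is the closed span of the orbit of $P_v$. For each $A\in\hs$, the distance from $A$ to $\mathcal S(v)$ is an upper semicontinuous function of $v\in\dom$. Using a countable dense set of $A$, we see that $\{v\mid\mathcal S(v)=\hs\}$ is a $G_\delta$ set. By Baire's theorem, these functions also have a dense set of common points of continuity. It suffices to show that at such a point $v$, every $\rho\perp\mathcal S(v)$ is zero.

Fix $\delta>0$ and a unit vector $x\in\dom$. The vectors $\pi(h)x$ with $\Delta(h)\ge1$ are bounded in $\dom$. So by continuity there is $\varepsilon>0$ such that $v_h=v+\varepsilon\pi(h)x$ satisfies
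\begin{equation}\label{cont}
|\langle\rho,A\rangle|\le\delta\|A\|_2\qquad\text{for }A\in\mathcal S(v_h),\ \Delta(h)\ge1 .
\end{equation}
With $Y_h=\kb x{\pi(h)^*v}+\kb{\pi(h)^*v}x$, the space $\mathcal S(v_h)$ contains
\[
A_h=\alpha_{h^{-1}}(P_{v_h})=\varepsilon^2P_x+\varepsilon Y_h+\alpha_{h^{-1}}(P_v).
\]
We use elements of $\alg$ to remove the last two terms.

\proofsec{Nonunimodular groups}
The subgroup $\ker\Delta$ is not compact, since a group with a compact normal subgroup and abelian quotient is unimodular. It commutes with $\DM$. So $\DM\pi(h)^*v\to0$ weakly as $h\to\infty$ within a coset of $\ker\Delta$. By \eqref{bessel}, $\lambda(f)\cdot Y_h\to0$ in this limit, for each $f\in C_c(G)$. Given an approximate identity $f_n\in C_c(G)$, we can therefore choose $h_n$ with $\Delta(h_n)\to\infty$ and $\lambda(f_n)\cdot Y_{h_n}\to0$.

Let $\zeta$ be the vector in the natural cone of $L^2(G)$ which represents the functional $\langle P_v,c\cdot P_v\rangle$ on $\alg$. The functional $\psi_n$ defined in the same way by $\alpha_{h_n^{-1}}(P_v)$ is represented by
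\[
\zeta_n(g)=\Delta(h_n)^{-1/2}\zeta(h_ngh_n^{-1}).
\]
Approximation by functions in $C_c(G)$ shows that $\zeta_n\to0$ weakly. Let $\psi_0$ be a faithful normal state, with vector $\zeta_0$. The Powers-St\o rmer inequality gives
\[
\|\psi_0-\psi_n\|\ge\|\zeta_0-\zeta_n\|^2=\psi_0(\one)+\psi_n(\one)-o(1).
\]
Hence the support $p_n$ of the positive part of $\psi_0-\psi_n$ satisfies $\psi_0(\one-p_n)\to0$ and $\psi_n(p_n)\to0$.

Put $b_n=\one-p_n+(\one-\lambda(f_n))(\one-\lambda(f_n))^*$, so that $\psi_0(b_n)\to0$. Let $c_n$ be the spectral projection of $b_n$ for $[0,\psi_0(b_n)^{1/2}]$. Then $c_n\to\one$ strongly, while $c_n(\one-p_n)$ and $c_n(\one-\lambda(f_n))$ tend to zero in norm. Consequently $c_n\cdot A_{h_n}\to\varepsilon^2P_x$, and \eqref{cont} gives $|\langle\rho,P_x\rangle|\le\delta$. Since $\delta$ and $x$ were arbitrary, $\rho=0$.

\proofsec{Unimodular groups: averaging}
Normalize the Haar measure so that $\DM=\one$. Let $\tau_G$ be the Plancherel trace, so that $\tau_G(\lambda(f)^*\lambda(f))=\|f\|_{L^2}^2$. Let $\mathsf M$ be the invariant mean on weakly almost periodic functions. It sends a matrix coefficient of a unitary representation to the same coefficient of the projection onto the invariant vectors.

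Let $e\in\alg$ be a projection of finite trace. Regard it as a vector in $L^2(G)$, and let $e^\natural$ be its component invariant under conjugation by $\lambda(G)$. This is a limit of convex combinations of conjugates of $e$, so it is a positive central element of $\alg$. Normal functionals $\psi$ are norm limits of functionals given by $L^2$ inner products. Hence
\[
\mathsf M_h\,\psi(\lambda(h)^*e\lambda(h))=\mathsf M_h\,\psi(\lambda(h)e\lambda(h)^*)=\psi(e^\natural).
\]
By \eqref{bessel}, $\|e\cdot Y_h\|_2^2\le\langle K,\alpha_{h^{-1}}(P_v)\rangle$ for some positive trace class operator $K$. Since $\dim\hil=\infty$, the representation $\alpha$ has no invariant vector. So $\|e\cdot Y_h\|_2^2$ is dominated by a function of mean zero.

Let $z$ be the supremum of the central projections of finite trace. Suppose $e\le\one-z$. Then $e^\natural=0$, since its spectral projections away from zero are central, have finite trace, and lie below $\one-z$. Thus $\|e\cdot\alpha_{h^{-1}}(P_v)\|_2^2$ also has mean zero, and $e\cdot A_{h_n}\to\varepsilon^2e\cdot P_x$ along some sequence. By \eqref{cont}, $|\langle\rho,e\cdot P_x\rangle|\le\delta$, and therefore $e\cdot\rho=0$. As $\tau_G$ is semifinite, $(\one-z)\cdot\rho=0$.

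Now let $z'$ be a central projection of finite trace, and let $e$ be its largest subprojection with $e\cdot P_v=0$. Put $e_h=\lambda(h)^*e\lambda(h)\le z'$. Then
\[
e_h\cdot A_h=\varepsilon^2e_h\cdot P_x+\varepsilon\,e_h\cdot Y_h,\qquad\|e_h\cdot Y_h\|_2\le\|z'\cdot Y_h\|_2 .
\]
Inserting this in \eqref{cont} and taking means gives $|\langle\rho,e^\natural\cdot P_x\rangle|\le\delta$. Hence $e^\natural\cdot\rho=0$. Let $z''\le z'$ be the largest central projection annihilating $e^\natural$. Then $z'\cdot\rho=z''\cdot\rho$, and $\tau_G(ez'')=\tau_G(e^\natural z'')=0$. The latter means that $P_v$ is a separating vector for $z''\alg$.

\proofsec{Unimodular groups: counting multiplicities}
The representation of $z''\alg$ on $z''\cdot\mathcal S(v)$ has a cyclic and separating vector. So it is equivalent to the standard representation on $z''L^2(G)$. Write $z''=\lambda(k)$. Every $F\in z''L^2(G)$ satisfies $F(g)=\langle\lambda(g)k,F\rangle$. Let $A\in z''\cdot\mathcal S(v)$ correspond to $k$ under the equivalence. Then $\|A\|_2^2=\tau_G(z'')$, and the projection of $\hs$ onto $z''\cdot\mathcal S(v)$ is
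\[
\mathcal P=\int\kb{\alpha_g(A)}{\alpha_g(A)}\,dg .
\]
For every unit vector $y$, \eqref{orth} and \eqref{bessel} now give
\begin{align*}
\sum_j\big\|\mathcal P(\kb{e_j}y)\big\|_2^2&=\int\|\alpha_g(A)y\|^2\,dg=\tau_G(z'')\\
&\ge\sum_j\big\|z''\cdot\kb{e_j}y\big\|_2^2 .
\end{align*}
Since $\mathcal P\le z''$ on $\hs$, the two projections coincide. Thus $z''\cdot\rho=\mathcal P\rho=0$. So $z'\cdot\rho=0$ for every $z'$, which gives $z\cdot\rho=0$ and finally $\rho=0$.
\end{proof}

\end{document}
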